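\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{img}

\begin{document}

\title[Harmonic representatives on symplectic fiber bundles]
{A short proof of the Ebner--Haller theorem on symplectic fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebner and Haller proved that Poisson harmonic forms represent all de~Rham classes of a
symplectic fiber bundle whose fiber is closed and Lefschetz. We give a short proof of this
theorem, including the case of compact supports. It starts from the Lefschetz condition itself,
and assumes neither Mathieu's theorem nor the symplectic $d\delta$-Lemma.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{S:intro}

On a manifold $P$ with Poisson tensor $\pi$, the de~Rham differential $d$ is accompanied by
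Koszul's \cite{Ko} operator $\delta:=i_\pi d-di_\pi$, where $i_\pi$ is contraction with $\pi$.
This operator has square zero and anticommutes with $d$. A form annihilated by both $d$ and
$\delta$ is said to be \emph{harmonic}. The question of when all de~Rham classes contain such a
form goes back to Brylinski \cite{Br}.

For a symplectic manifold $(M,\omega)$ of dimension $2n$, Mathieu \cite{Ma} and Yan \cite{Ya}
showed that this happens exactly when $M$ is \emph{Lefschetz}, meaning that the maps
\begin{equation*}
[\omega]^k\wedge{}:H^{n-k}(M;\mathbb R)\to H^{n+k}(M;\mathbb R),\qquad k\geq0,
\end{equation*}
are onto.

Now let $P\to B$ be a smooth symplectic fiber bundle with fiber $M$. The Poisson tensors of the
fibers fit together to a Poisson tensor $\pi$ on $P$. In a symplectic trivialization
$P|_U\cong M\times U$, it is just the Poisson tensor of the first factor. This note gives a
simple proof of the following theorem.

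\begin{Th}[Ebner and Haller \cite{EH}]\label{Th:main}
If the fiber $M$ of a smooth symplectic fiber bundle $P\to B$ is closed and Lefschetz, then each
class in $H(P;\mathbb R)$ contains a harmonic form, and each class in $H_c(P;\mathbb R)$
contains a compactly supported harmonic form.
\end{Th}

The proof in \cite{EH} decomposes $B$ into handles and extends harmonic forms across one handle
at a time. It uses averaging over rotation groups, the Thom isomorphism and a symplectic
connection, and it quotes Mathieu's theorem and the $d\delta$-Lemma of Merkulov \cite{Me} and
Guillemin \cite{Gu}. The only other proof we know of is in Ebner's thesis \cite{Eb}. We have not
seen the thesis; its methods are described in \cite{EH} as slightly different.

Our approach is to solve the equation
\begin{equation}\label{E:main}
\delta d\beta=\delta\alpha
\end{equation}
for every $\alpha$ with $\delta d\alpha=0$, and not only for closed $\alpha$. The difference of
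two local solutions then satisfies the same hypothesis as $\alpha$, in one degree less. By
induction on the degree, local solutions can therefore be glued with a partition of unity on
$B$. This is the classical Mayer--Vietoris argument \cite{BT}, and it is carried out in
Section~\ref{S:proof}. None of the geometric constructions of \cite{EH} is needed.

Local solutions are found in Section~\ref{S:local}. The Poincar\'e lemma reduces their existence
to the $d\delta$-Lemma on $M$, which we prove directly. The usual proof of that lemma, see
\cite{Ca,FMU}, combines Mathieu's theorem with computations on primitive forms and an induction.
We observe instead that the obstruction is a graded vector space which is symmetric about both
of the degrees $n$ and $n+1$, and so has to vanish. The ingredients of this observation are
known: the $\mathfrak{sl}_2$-action on forms, as used by Yan \cite{Ya}, and two cohomologies
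whose definition and Lefschetz property are due to Tseng and Yau \cite{TY}.

\section{Existence of local solutions}\label{S:local}

Throughout this section $(M,\omega)$ is a closed Lefschetz manifold of dimension $2n$. Our goal
is to solve \eqref{E:main} for the trivial bundle over a ball.

\begin{Th}\label{Th:local}
Let $U\subseteq\mathbb R^m$ be an open ball centered at the origin. For every
$\alpha\in\Omega(M\times U)$ with $\delta d\alpha=0$ there is $\beta\in\Omega(M\times U)$ with
$\delta d\beta=\delta\alpha$.
\end{Th}

Consider the operators $L:=\omega\wedge{}$ and $\Lambda:=i_\pi$ on $\Omega(M)$. The sign
convention for $\pi$ does not affect our statements, and we fix it so that $[\Lambda,L]=n-j$ on
$\Omega^j(M)$. Thus $\Lambda$ and $L$ generate an action of $\mathfrak{sl}_2$ in which forms of
degree $n-k$ have weight $k$. We will use the standard identities
\begin{equation}\label{E:comm}
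[L,d]=0,\qquad[\Lambda,d]=\delta,\qquad[L,\delta]=d,\qquad[\Lambda,\delta]=0,
\end{equation}
valid on every symplectic manifold, see \cite{Ya} or \cite[Section~2]{TY}, where
$d^\Lambda=-\delta$. They show that $L$ and $\Lambda$ commute with $d\delta$, and that they
preserve $\ker(d)\cap\ker(\delta)$ and $\im(d)+\im(\delta)$.

A $\mathbb Z$-graded vector space $V$ with an operator $L$ of degree two will be called
\emph{symmetric} if $L^k:V^{n-k}\to V^{n+k}$ is bijective for all $k\geq0$. In this case
$V^j\cong V^{2n-j}$ for all $j\in\mathbb Z$.

\begin{Le}\label{Le:sym}
The following spaces are symmetric:
\begin{enumerate}[(i)]
\item\label{Le:sym:i}
the de~Rham cohomology $H(M)$;
\item\label{Le:sym:ii}
the quotient $V/W$ of any two graded subspaces $W\subseteq V\subseteq\Omega(M)$ which are
invariant under $L$ and $\Lambda$;
\item\label{Le:sym:iii}
the kernel and the cokernel of any linear map between symmetric spaces which preserves degrees
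and commutes with $L$.
\end{enumerate}
\end{Le}

\begin{proof}
In (\ref{Le:sym:i}), the map $L^k$ is onto by hypothesis, and its source and target have the
same finite dimension by Poincar\'e duality.
In (\ref{Le:sym:ii}), every homogeneous $v\in V/W$ lies in a finite dimensional
$\mathfrak{sl}_2$-submodule, the span of the vectors $L^i\Lambda^jv$. In any finite dimensional
$\mathfrak{sl}_2$-module, $L^k$ maps the space of weight $k$ bijectively onto that of weight
$-k$, see \cite[Section~7]{Hu}.
In (\ref{Le:sym:iii}), the isomorphisms $L^k$ identify the given map in degree $n-k$ with the
given map in degree $n+k$, so they identify kernels and cokernels as well.
\end{proof}

This is all we need to treat the case of a single fiber.

\begin{Le}[$d\delta$-Lemma]\label{Le:fiber}
If $\alpha\in\Omega(M)$ and $\delta d\alpha=0$, then $\delta\alpha\in\im(\delta d)$.
\end{Le}

\begin{proof}
The identity on forms induces maps
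\begin{equation*}
\frac{\ker(d)\cap\ker(\delta)}{\im(d\delta)}\longrightarrow H(M)\longrightarrow
\frac{\ker(d\delta)}{\im(d)+\im(\delta)},
\end{equation*}
the outer terms being the cohomologies of Tseng and Yau. By Lemma~\ref{Le:sym}, all three spaces
are symmetric, and so are the kernel of the first map and the cokernel of the second,
\begin{equation*}
K:=\frac{\im(d)\cap\ker(\delta)}{\im(d\delta)}\qquad\text{and}\qquad
C:=\frac{\ker(d\delta)}{\ker(d)+\im(\delta)}.
\end{equation*}
Now $d$ maps $\ker(d\delta)$ onto $\im(d)\cap\ker(\delta)$, and the preimage of $\im(d\delta)$
is $\ker(d)+\im(\delta)$. Hence $d$ induces isomorphisms $C^j\cong K^{j+1}$, and
\begin{equation*}
K^j\cong K^{2n-j}\cong C^{2n-j-1}\cong C^{j+1}\cong K^{j+2}\qquad\text{for all }j\in\mathbb Z.
\end{equation*}
As $K$ vanishes in negative degrees, it follows that $K=0$. In other words, $d$ maps
$\ker(d\delta)$ into $\im(d\delta)$. Both of these spaces are invariant under $\Lambda$, so
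$\delta=\Lambda d-d\Lambda$ also maps $\ker(d\delta)$ into $\im(d\delta)$. Since
$d\delta=-\delta d$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:local}]
Let $\sigma:M\times U\to M$ be the projection and put $\iota(x):=(x,0)$ for $x\in M$. The
homotopy $\phi(x,u,t):=(x,tu)$ gives the usual operator
$h\alpha:=\int_0^1i_{\partial_t}\phi^*\alpha\,dt$ on $\Omega(M\times U)$, which satisfies
\begin{equation}\label{E:homotopy}
\mathrm{id}=\sigma^*\iota^*+dh+hd.
\end{equation}
The maps $\sigma$, $\iota$ and $\phi$ are products with the identity of $M$, so $\sigma^*$,
$\iota^*$ and $h$ commute with $i_\pi$. Hence $\sigma^*$ and $\iota^*$ commute with $\delta$,
and the commutator of $i_\pi$ with \eqref{E:homotopy} reads $0=\delta h+h\delta$. In particular,
$\delta hd\alpha=-h\delta d\alpha=0$. Lemma~\ref{Le:fiber} provides $\gamma\in\Omega(M)$ with
$\delta\iota^*\alpha=\delta d\gamma$, and \eqref{E:homotopy} now gives
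$\delta\alpha=\delta d(\sigma^*\gamma+h\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{Th:main}}\label{S:proof}

We regard functions $\lambda$ on $B$ as functions on $P$. Since $\pi$ is tangent to the fibers
and $d\lambda$ vanishes along them, every form $\kappa$ satisfies
\begin{equation}\label{E:linear}
\delta(\lambda\kappa)-\lambda\delta\kappa
=i_\pi(d\lambda\wedge\kappa)-d\lambda\wedge i_\pi\kappa=0.
\end{equation}
If $\alpha$ is closed and $\beta$ solves \eqref{E:main}, then $\alpha-d\beta$ is harmonic. Both
parts of Theorem~\ref{Th:main} are therefore contained in the next lemma.

\begin{Le}\label{Le:global}
Let $P\to B$ be as in Theorem~\ref{Th:main}. For every $\alpha\in\Omega^k(P)$ with
$\delta d\alpha=0$ there is $\beta\in\Omega^{k-1}(P)$ with $\delta(\alpha-d\beta)=0$. If
$\alpha$ has compact support, then $\beta$ can be chosen with compact support.
\end{Le}

\begin{proof}
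We use induction on $k$, for all such bundles at once. If $k=0$, then $\delta\alpha=0$ and we
take $\beta=0$. Let $k\geq1$. By a \emph{solution over} an open set $U\subseteq B$ we mean a
form $\beta\in\Omega^{k-1}(P|_U)$ satisfying \eqref{E:main} on $P|_U$. By
Theorem~\ref{Th:local}, there is a solution over some neighborhood of each point of $B$.

Given solutions $\beta_U$ over $U$ and $\beta_V$ over $V$, we construct a solution over
$U\cup V$ which agrees with $\beta_U$ over $U\setminus V$. Over $U\cap V$ we have
$\delta d(\beta_U-\beta_V)=0$. The induction hypothesis for the bundle $P|_{U\cap V}$ thus
allows us to write
\begin{equation*}
\beta_U-\beta_V=\kappa+d\gamma,\qquad\delta\kappa=0.
\end{equation*}
Take a partition of unity $\lambda_U+\lambda_V=1$ on $U\cup V$ with
$\supp(\lambda_U)\subseteq U$ and $\supp(\lambda_V)\subseteq V$, and set
\begin{equation*}
\beta:=
\begin{cases}
\beta_U-\lambda_V\kappa-d(\lambda_V\gamma)&\text{over $U$,}\\
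\beta_V+\lambda_U\kappa+d(\lambda_U\gamma)&\text{over $V$,}
\end{cases}
\end{equation*}
where the products are extended by zero. The two expressions agree over $U\cap V$. The
correction terms are annihilated by $\delta d=-d\delta$, in view of \eqref{E:linear} and
$d^2=0$. So $\beta$ is a solution over $U\cup V$, and it equals $\beta_U$ over $U\setminus V$.

If $\alpha$ has compact support, let $A\subseteq B$ be the image of $\supp(\alpha)$; otherwise
let $A:=B$. Cover $A$ by a locally finite sequence of relatively compact open sets
$V_1,V_2,\dotsc$ in $B$, over each of which there is a solution, using finitely many sets if $A$
is compact. Start with the zero solution over $B\setminus A$, and glue in the solutions over
$V_1,V_2,\dotsc$ one after the other. The $i$-th step changes nothing outside $P|_{V_i}$. By
local finiteness, the process becomes stationary over a neighborhood of each point of $B$, and
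so yields a solution over $B$. This solution vanishes outside $\bigcup_iP|_{V_i}$. Since $M$ is
compact, it has compact support whenever $\alpha$ does.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology},
Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{Br}
J.-L. Brylinski, \emph{A differential complex for Poisson manifolds},
J. Differential Geom. \textbf{28} (1988), 93--114.

\bibitem{Ca}
G. R. Cavalcanti, \emph{New aspects of the $dd^c$-lemma},
D.Phil. thesis, University of Oxford, arXiv:math/0501406.

\bibitem{Eb}
O. Ebner, \emph{Harmonic cohomology on Poisson manifolds},
diploma thesis, University of Graz, 2009.

\bibitem{EH}
O. Ebner and S. Haller, \emph{Harmonic cohomology of symplectic fiber bundles},
Proc. Amer. Math. Soc. \textbf{139} (2011), 2927--2931, arXiv:1004.2218.

\bibitem{FMU}
M. Fern\'andez, V. Mu\~noz and L. Ugarte,
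\emph{The $d\delta$-lemma for weakly Lefschetz symplectic manifolds}, arXiv:math/0501259.

\bibitem{Gu}
V. Guillemin, \emph{Symplectic Hodge theory and the $d\delta$-lemma}, preprint, MIT, 2001.

\bibitem{Hu}
J. E. Humphreys, \emph{Introduction to Lie algebras and representation theory},
Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{Ko}
J.-L. Koszul, \emph{Crochet de Schouten--Nijenhuis et cohomologie},
Ast\'erisque, num\'ero hors s\'erie (1985), 257--271.

\bibitem{Ma}
O. Mathieu, \emph{Harmonic cohomology classes of symplectic manifolds},
Comment. Math. Helv. \textbf{70} (1995), 1--9.

\bibitem{Me}
S. A. Merkulov, \emph{Formality of canonical symplectic complexes and Frobenius manifolds},
Internat. Math. Res. Notices (1998), no.~14, 727--733.

\bibitem{TY}
L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: I},
J. Differential Geom. \textbf{91} (2012), 383--416, arXiv:0909.5418.

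\bibitem{Ya}
D. Yan, \emph{Hodge structure on symplectic manifolds},
Adv. Math. \textbf{120} (1996), 143--154.

\end{thebibliography}

\end{document}
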